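\documentclass{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Homoclinic classes by avoiding singularities]{Homoclinic classes in sectional-hyperbolic sets by avoiding the singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37D30; Secondary: 37C29, 37D20}
\keywords{Sectional-hyperbolic set, Lyapunov stability, Homoclinic class.}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Arbieto, L\'opez and Morales that sectional-hyperbolic Lyapunov stable sets of $C^1$ flows contain nontrivial homoclinic classes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Which invariant sets of a flow must carry homoclinic orbits? For hyperbolic sets this question is handled by the classical shadowing lemma. That tool is lost when regular orbits accumulate on an equilibrium, as they do in the {\em geometric Lorenz attractor} \cite{gw} and in the classes modelled on it: the {\em singular-hyperbolic sets} of Morales, Pacifico and Pujals \cite{mpp} and the {\em sectional-hyperbolic sets} of Metzger and Morales \cite{memo}. In dimension three, Bautista and Morales \cite{bm} found a periodic orbit in each singular-hyperbolic attracting set, and Nakai \cite{n} did the same for Lyapunov stable sets. L\'opez \cite{l} treated attracting sets in any dimension. Arbieto, L\'opez and Morales \cite{alm} then obtained a nontrivial homoclinic class in each sectional-hyperbolic Lyapunov stable set. They derive positive entropy from an inequality for SRB-like measures \cite{cch}, and conclude with the ergodic theory of star flows \cite{sgw}. Later Pacifico, Yang and Yang \cite{pyy} derived positive entropy from volume growth and entropy expansiveness, and produced periodic orbits by combining Katok's argument with Liao's shadowing lemma for singular flows (see also \cite{lsww}). Both entropy arguments have to close up orbits that may come arbitrarily near the singularities. In this note we construct orbits that keep away from the singularities, so that the uniform theory suffices. We first fix the terminology.

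Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow $X_t$. Its zeros are called {\em singularities}, and a singularity $\sigma$ is {\em hyperbolic} if the spectrum of $DX(\sigma)$ misses the imaginary axis. We write $\omega(y)$ for the set of limit points of $X_t(y)$ as $t\to+\infty$. A nonempty compact invariant set $\Lambda$ is {\em Lyapunov stable} if each neighbourhood of $\Lambda$ contains the forward orbits of all points close enough to $\Lambda$. The {\em homoclinic class} of a hyperbolic periodic orbit $O$ of saddle type is the closure of the set of points where its stable and unstable manifolds $W^s(O)$ and $W^u(O)$ meet transversally. The class is {\em nontrivial} if it is larger than $O$.

Write $\|v\wedge w\|$ for the area of the parallelogram spanned by two tangent vectors. A compact invariant set $\Lambda$ is {\em sectional-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E\oplus F$, with $\dim F\geq2$, and constants $K,\lambda>0$ such that
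\begin{gather*}
\|DX_t|_{E_x}\|\leq Ke^{-\lambda t},\qquad
\|DX_t|_{E_x}\|\cdot\|DX_{-t}|_{F_{X_t(x)}}\|\leq Ke^{-\lambda t},\\
\|DX_tv\wedge DX_tw\|\geq Ke^{\lambda t}\|v\wedge w\|
\end{gather*}
for all $x\in\Lambda$, $t\geq0$ and $v,w\in F_x$.

The result to be proved is the following.

\begin{theorem}[Arbieto, L\'opez and Morales \cite{alm}]
\label{main}
If $\Lambda$ is a sectional-hyperbolic Lyapunov stable set of a $C^1$ vector field, then some nontrivial homoclinic class is contained in $\Lambda$.
\end{theorem}

The proof follows small discs transverse to the flow. We measure a tangent vector $w$ by $\|w\wedge X\|$, a quantity which grows exponentially and is unaffected by sliding along orbits. When a disc approaches the stable manifold of a singularity, we keep a subdisc of comparable radius at a definite distance from that manifold. The long passage near the singularity more than repays the loss. Only textbook facts about hyperbolic singularities and uniformly hyperbolic sets are quoted.

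Playing expansion against cutting is an old idea, used for Lorenz maps by Williams \cite{w}. The closest earlier argument is that of Crovisier and Yang \cite[Section 4]{cy}, who show that centre-unstable discs grow to a uniform size near generic singular-hyperbolic attractors and their perturbations. They apply this to the stable manifold of a periodic orbit whose existence is taken from \cite{alm,pyy}. Our Lemma \ref{growth} is a variant of their growth statement, with a bound on the time spent at each step. Choosing nested balls so that an orbit avoids a given set is the idea of Schmidt's game \cite{s}; see \cite{d,wu} for its use in hyperbolic and partially hyperbolic dynamics.

\section{Proof}

\noindent
Fix $\Lambda$ as in the theorem and put $m=\dim F-1\geq1$. We begin with two standard remarks.

First, $X(x)\in F_x$ for all $x\in\Lambda$. Indeed, the $E$-component of $X$ is invariant and bounded on $\Lambda$, while nonzero vectors of $E$ are unbounded under backward iteration.

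Second, $\Lambda$ has arbitrarily small open forward invariant neighbourhoods, namely the sets $\bigcup_{t\geq0}X_t(V)$ with $V\supset\Lambda$ open and small. A point whose backward orbit tends to $\Lambda$ belongs to all of them, hence to $\Lambda$. Thus
\begin{equation}
\label{unstable}
\text{$\Lambda$ contains the unstable manifolds of its hyperbolic subsets.}
\end{equation}
No singularity in $\Lambda$ is a sink, because areas grow in $F$. So \eqref{unstable} shows that $\Lambda$ contains a point $x_0$ with $X(x_0)\neq0$.

Extend $E$ and $F$ continuously to a neighbourhood of $\Lambda$, and for $a>0$ consider the cones
$$
C(y)=\{v^E+v^F\in E_y\oplus F_y:\|v^E\|\leq a\|v^F\|\}.
$$
Multiplying $X$ by a large constant, which changes no orbit, we may assume that $Ke^{-\lambda}\leq1/2$ and $Ke^{\lambda}\geq5$.

\begin{lemma}
\label{cone}
There are $a>0$ and an open forward invariant neighbourhood $U_0$ of $\Lambda$ such that, for all $y\in U_0$ and $t\geq1$, we have $DX_t(C(y))\subset C(X_t(y))$ and
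$$
\|DX_tv\wedge DX_tw\|\geq2^t\|v\wedge w\|\quad\text{whenever }\ \R v+\R w\subset C(y).
$$
\end{lemma}

\begin{proof}
Over $\Lambda$ and for $t\in[1,2]$, the map $DX_t$ sends the cones of width $a$ into those of width $a/2$, and multiplies areas in $F$ by at least $5$. By compactness, both assertions hold for $t\in[1,2]$ if we take first $a$ and then $U_0$ small. Every $t\geq1$ is a sum of numbers in $[1,2]$.
\end{proof}

Next we recall the picture near a singularity $\sigma\in\Lambda$; see \cite[Chapter 2]{pm}. Take coordinates $(s,u)$ along the stable and unstable spaces of $DX(\sigma)$, with adapted Euclidean norms, and let $B_\sigma=\{|s|\leq\rho,\ |u|\leq\rho\}$. For small $\rho$ these finitely many {\em boxes} are disjoint, $|s|^2$ has negative derivative along $X$ where $|s|=\rho$, and $|u|^2$ has positive derivative where $|u|=\rho$. The points whose forward orbits stay in $B_\sigma$ form the local stable manifold $W^s_{loc}(\sigma)$, a compact $C^1$ graph over $\{|s|\leq\rho\}$ of positive codimension. The orbit of any other point of $\Int B_\sigma$ first meets $\partial B_\sigma$ at a point of
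$$
\Sigma_\sigma=\{|s|<\rho,\ |u|=\rho\}.
$$
It does so transversally, so the exit time is a $C^1$ function on $\Int B_\sigma\setminus W^s_{loc}(\sigma)$.

Fix $\theta>0$ so small that $\|X(x_0)\|>\theta$, that every $x\in\Lambda$ with $\|X(x)\|\leq\theta$ lies in the interior of a box, and that
\begin{equation}
\label{transverse}
\|w\wedge X\|\geq\theta\|w\|
\end{equation}
for all vectors $w$ tangent to any $\Sigma_\sigma$. A {\em section} will mean a $C^1$ hypersurface whose tangent vectors satisfy \eqref{transverse}. There is one through each point where $\|X\|>\theta$: take a small hypersurface orthogonal to $X$ at that point. Put
$$
R=\{y\in M:\|X(y)\|\geq\theta\}.
$$

Call an $m$-dimensional subspace $Q\subset T_yM$, $y\in U_0$, {\em admissible} if its vectors satisfy \eqref{transverse} and $Q+\R X(y)\subset C(y)$. A {\em plaque} is a $C^1$ immersion $\phi:\Omega\to U_0$ of an open set $\Omega\subset\R^m$ whose tangent spaces are admissible. We give $\Omega$ the continuous Riemannian metric
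$$
\|v\|_\phi=\|D\phi(v)\wedge X\|.
$$
Let $d_\phi$ be its length distance (infinite between different components), which induces the usual topology, and let $B_\phi(p,r)=\{q\in\Omega:d_\phi(p,q)\leq r\}$. By \eqref{transverse},
\begin{equation}
\label{lip}
\phi(\Omega)\subset R\qquad\text{and}\qquad d(\phi(p),\phi(q))\leq\theta^{-1}d_\phi(p,q).
\end{equation}

A {\em disc of radius $r$} is a pair $(\phi,D)$, where $\phi$ is a plaque and $D=B_\phi(p,r)$ is a {\em compact} ball. It {\em lies in} a set if $\phi(D)$ does. A disc $(\psi,D')$ is a {\em $T$-successor} of $(\phi,D)$ if
$$
D'\subset D\qquad\text{and}\qquad\psi(q)\in X_{[1,T]}(\phi(q))\quad\text{for all }q\in D'.
$$

Flowing a disc to a section enlarges it, however much the travel time varies from point to point.

\begin{lemma}
\label{push}
Let $\Sigma$ be a section, $G\subset M$ an open set and $A>0$. Let $\tau:G\to[1,\infty)$ be a $C^1$ function with $X_{\tau(y)}(y)\in\Sigma$ and $2^{\tau(y)}\geq A$ for all $y\in G$. Then each disc $(\phi,D)$ of radius $r$ lying in $G$ has a $T$-successor of radius $Ar$, where $T=\max_{\phi(D)}\tau$.
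\end{lemma}

\begin{proof}
On $\Omega'=\phi^{-1}(G)$ define $\psi(q)=X_{\tau(\phi(q))}(\phi(q))$. Fix $q$ and put $t=\tau(\phi(q))$. The vectors $D\psi(v)$ and $DX_tD\phi(v)$ differ by a multiple of $X$, and $DX_t$ preserves the field $X$. So Lemma \ref{cone} gives
$$
D\psi(\R^m)+\R X\subset C(\psi(q))\qquad\text{and}\qquad\|D\psi(v)\wedge X\|\geq A\|v\|_\phi.
$$
As $\psi$ takes values in $\Sigma\cap U_0$, it is a plaque, and $d_\psi\geq Ad_\phi$ on $\Omega'$. If $D=B_\phi(p,r)$, then $B_\psi(p,Ar)$ is closed in $\Omega'$ and contained in the compact set $D\subset\Omega'$. Hence it is compact.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{growth}
Each $x\in\Lambda\cap R$ has an open neighbourhood $V$ with the following property. For every $r>0$ there is $T$ such that every disc of radius $r$ lying in $V$ has a $T$-successor of radius $4r$.
\end{lemma}

\begin{proof}
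Suppose first that $\|X(X_t(x))\|>\theta$ for some $t\geq3$. Take a section through $X_t(x)$. By the implicit function theorem, the points of a neighbourhood $V$ of $x$ reach it at a bounded $C^1$ time $\tau\geq2$. Lemma \ref{push} applies with $A=4$.

Otherwise, by the choice of $\theta$, there is a box such that $X_t(x)\in\Int B_\sigma$ for all $t\geq3$. Then $x$ is an interior point of the compact submanifold $W=X_{-3}(W^s_{loc}(\sigma))$, which has positive codimension. As usual for a stable manifold, $T_xW$ consists of the vectors whose forward iterates tend to zero. In particular it contains $E_x$ and $X(x)$. Multiplying a local coordinate that vanishes on $W$ by a small bump function, we get a $\theta$-Lipschitz $C^1$ function $h:M\to\R$ with
$$
h|_W=0\qquad\text{and}\qquad Dh(x)\neq0.
$$
If $Q\subset T_xM$ is admissible, then $T_xM=E_x\oplus\R X(x)\oplus Q$, because $C(x)\cap E_x=\{0\}$. So $Dh(x)$ does not vanish on $Q$. Admissibility is a closed condition and Grassmannians are compact. Hence there are $c\in(0,1)$ and an open neighbourhood $V$ of $x$ such that every admissible subspace at a point of $V$ contains a vector $w$ with
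\begin{equation}
\label{slope}
Dh(w)>c\|w\wedge X\|.
\end{equation}

Shrink $V$ so that $X_3(\overline V)\subset\Int B_\sigma$. For $y\in\overline V\setminus W$ let $\tau(y)$ be the first time after $3$ at which the orbit of $y$ meets $\Sigma_\sigma$. This function is $C^1$. It tends to infinity as $y\to x$, since the orbit of $x$ remains in $\Int B_\sigma$. Shrinking $V$ again, we may assume that
$$
2^\tau\geq16/c\quad\text{on }V\setminus W.
$$

Now let $(\phi,D)$ be a disc lying in $V$, with $D=B_\phi(p,r)$. Put $g=\pm h\circ\phi$, with the sign chosen so that $g(p)\geq0$. By \eqref{lip}, $g$ is $1$-Lipschitz for $d_\phi$. Let $q$ be a maximum point of $g-c\,d_\phi(p,\cdot)$ on the compact ball $B_\phi(p,r/2)$. By \eqref{slope} there is $v$ with $\|v\|_\phi=1$ and $Dg(q)v>c$. In passing from $q$ to $q+\eta v$, with $\eta>0$ small, $g$ increases by $\eta Dg(q)v+o(\eta)$, while $d_\phi(p,\cdot)$ increases by at most $\eta+o(\eta)$. Maximality therefore forces $d_\phi(p,q)=r/2$, and comparison with $p$ gives $g(q)\geq cr/2$.

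Consequently $g\geq cr/4$ on the ball $D_1=B_\phi(q,cr/4)\subset D$. Thus $(\phi,D_1)$ is a disc lying in the compact set
$$
Y_r=\{y\in\overline V:|h(y)|\geq cr/4\},
$$
which misses $W$. Apply Lemma \ref{push} to this disc with $G=V\setminus W$ and $A=16/c$. We get a $T$-successor of radius $4r$, where $T=\max_{Y_r}\tau$ does not depend on the disc. It is also a $T$-successor of $(\phi,D)$.
\end{proof}

Iterating this lemma produces many orbits that avoid the singularities.

\begin{corollary}
\label{avoid}
There is a compact set $Z\subset M$ without singularities with the following property. For every neighbourhood $U$ of $\Lambda$ there is a plaque $\phi$ such that, for uncountably many $p$, the forward orbit of $\phi(p)$ is contained in $Z\cap U$.
\end{corollary}

\begin{proof}
Cover $\Lambda\cap R$ by finitely many neighbourhoods $V_i$ given by Lemma \ref{growth}. They also cover $U_1\cap R$ for some compact neighbourhood $U_1\subset U_0$ of $\Lambda$. By \eqref{lip} and the Lebesgue number lemma, there is $\delta>0$ such that each disc of radius at most $\delta$ lying in $U_1$ lies in some $V_i$. So for every $r\leq\delta$ there is $T(r)$ such that
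\begin{equation}
\label{step}
\text{each disc of radius $r$ lying in $U_1$ has a $T(r)$-successor of radius $4r$.}
\end{equation}
Define $Z=X_{[0,T(\delta)]}(R)$. This set is compact and contains no singularity.

We may assume that $U$ is open, forward invariant and contained in $U_1$. Then the successors of a disc lying in $U$ also lie in $U$. Since $X(x_0)\in F_{x_0}$ and $\|X(x_0)\|>\theta$, a small $m$-dimensional submanifold through $x_0$, tangent there to $F_{x_0}\cap X(x_0)^\perp$, defines a plaque in $U$. It carries a disc of radius $4^{-j}\delta$ for some large $j$. Applying \eqref{step} $j$ times, we get a disc $(\phi,D)$ of radius $\delta$ lying in $U$.

Any compact ball $B_\psi(p,4\delta)$ contains two disjoint balls of radius $\delta$. Indeed, the component of $p$ in the domain of $\psi$ is open in $\R^m$, hence not compact, hence larger than this ball. So it contains a point $q$ with $d_\psi(p,q)=3\delta$, and we can use the centres $p$ and $q$. By \eqref{step}, every disc of radius $\delta$ lying in $U$ therefore has two $T(\delta)$-successors of radius $\delta$ with disjoint balls.

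Starting from $(\phi,D)$, we obtain an infinite binary tree of discs. The balls along a branch are nested and compact, so they have a common point $p\in D$, and different branches give different points. For each such $p$ the orbit of $\phi(p)$ visits $R$ at times $0=t_0<t_1<\cdots$ with $1\leq t_{n+1}-t_n\leq T(\delta)$. Hence its forward orbit is contained in $Z\cap U$.
\end{proof}

Away from the singularities the dynamics is uniformly hyperbolic. This is the well-known {\em hyperbolic lemma} (see \cite{mpp,bm}), whose short proof we include.

\begin{lemma}
\label{hyp}
A compact invariant set $H\subset\Lambda$ without singularities is hyperbolic.
\end{lemma}

\begin{proof}
For $x\in H$, $w\in F_x\cap X(x)^\perp$ and $t\geq0$, write $DX_{-t}w=w_t+b_tX$ with $w_t\perp X$. Since $\|X\|$ is bounded above and away from zero on $H$, area expansion gives $\|w_t\|=O(e^{-\lambda t}\|w\|)$. Applying $DX_{-s}$ gives $|b_{t+s}-b_t|=O(\|w_t\|)$ for $0\leq s\leq1$. So $b_t$ converges uniformly and exponentially fast to a limit $b(w)$, linear in $w$. The vectors $w-b(w)X(x)$ form a continuous complement $E^u$ of $\R X$ in $F$ which is uniformly contracted in the past. It is invariant, since it consists of all the vectors of $F$ whose backward iterates tend to zero. Thus $E\oplus\R X\oplus E^u$ is a hyperbolic splitting over $H$.
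\end{proof}

Finally, we need three classical facts about $C^1$ flows; see \cite[Chapters 5 and 6]{fh} and \cite[Chapters 2 and 3]{pm}. In the first two, $H$ is a hyperbolic set without singularities.
\begin{enumerate}
\item[(H1)] {\em Local invariant manifolds.} There is a compact neighbourhood $N$ of $H$, free of singularities, such that $\widetilde H=\bigcap_{t\in\R}X_t(N)$ is hyperbolic. Moreover, there is $\epsilon>0$ such that, if $z,z'\in\widetilde H$ and $d(z,z')<\epsilon$, then the unstable manifold of the orbit of $z$ has a transverse intersection with the stable manifold of the orbit of $z'$.
\item[(H2)] {\em Anosov closing lemma.} For every $\eta>0$ there is $\beta>0$ such that each segment $X_{[0,t]}(y)$, $t\geq1$, which stays within $\beta$ of $H$ and satisfies $d(y,X_t(y))<\beta$ is at Hausdorff distance less than $\eta$ from a periodic orbit.
\item[(H3)] {\em Inclination lemma.} Let $O\neq O'$ be hyperbolic periodic orbits, and suppose that the unstable manifold of each has a transverse intersection with the stable manifold of the other. Then $O$ is a saddle with a nontrivial homoclinic class.
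\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Z$ from Corollary \ref{avoid}. Let $N_1\supset N_2\supset\cdots$ be compact neighbourhoods of $\Lambda$ with intersection $\Lambda$, and put $H_n=\bigcap_{t\in\R}X_t(Z\cap N_n)$. By the corollary, each $H_n$ contains an $\omega$-limit set. So these compact invariant sets decrease to a nonempty compact invariant set $H\subset Z\cap\Lambda$, which is hyperbolic by Lemma \ref{hyp}. Take $N$, $\widetilde H$ and $\epsilon$ from (H1). Fix $n$ so large that $H_n\subset\Int N$ and every point of $H_n$ is at distance less than $\epsilon/2$ from $H$. The corollary gives a plaque $\phi$ such that $\omega(\phi(p))\subset H_n\subset\widetilde H$ for uncountably many $p$.

Only countably many of these points $\phi(p)$ can converge to a periodic orbit. Indeed, the periodic orbits in $\widetilde H$ are hyperbolic, so there are countably many of them. Let $O$ be one. Vectors tangent to $W^s(O)$ have bounded forward iterates. Nonzero vectors $w$ tangent to $\phi$ do not, since $\|DX_tw\wedge X\|\geq2^t\|w\wedge X\|$ for $t\geq1$ by Lemma \ref{cone}. So each compact submanifold of $W^s(O)$ has discrete preimage under $\phi$. As $W^s(O)$ is a countable union of such submanifolds (with boundary), $\phi^{-1}(W^s(O))$ is countable.

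Hence there is a point $y$ such that $L=\omega(y)\subset H_n$ is not a periodic orbit. Fix $z\in L$. The orbit of $y$ has segments arbitrarily close to $L$ in the Hausdorff distance which begin and end arbitrarily close to $z$. By (H2), applied to the hyperbolic set $L\subset\widetilde H$, the set $L$ is a Hausdorff limit of periodic orbits. Infinitely many of them are distinct, because $L$ is not one of them. We can therefore choose two distinct periodic orbits $O,O'\subset N$ passing at distance less than $\epsilon/2$ from $z$. They lie in $\widetilde H$, so by (H1) and (H3) the orbit $O$ is a saddle with a nontrivial homoclinic class.

It remains to see that this class lies in $\Lambda$. The orbit $O$ passes at distance less than $\epsilon$ from a point of $H$. By (H1) and \eqref{unstable}, $W^s(O)$ meets $\Lambda$. Since $\Lambda$ is compact and invariant, it contains $O$. By \eqref{unstable} again, it contains the closure of $W^u(O)$, and hence the homoclinic class of $O$.
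\end{proof}

\begin{thebibliography}{99}

\bibitem{alm}
A. Arbieto, A. M. L\'opez B. and C. A. Morales,
{\em Homoclinic classes for sectional-hyperbolic sets},
Kyoto J. Math. 56 (2016); arXiv:1408.3947.

\bibitem{bm}
S. Bautista and C. A. Morales,
{\em Existence of periodic orbits for singular-hyperbolic sets},
Mosc. Math. J. 6 (2006), 265--297.

\bibitem{cch}
E. Catsigeras, M. Cerminara and H. Enrich,
{\em The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting},
Ergodic Theory Dynam. Systems 35 (2015), 737--761.

\bibitem{cy}
S. Crovisier and D. Yang,
{\em Robust transitivity of singular hyperbolic attractors},
Math. Z. 298 (2021), 469--488; arXiv:2001.07293.

\bibitem{d}
D. Dolgopyat,
{\em Bounded orbits of Anosov flows},
Duke Math. J. 87 (1997), 87--114.

\bibitem{fh}
T. Fisher and B. Hasselblatt,
{\em Hyperbolic flows},
Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2019.

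\bibitem{gw}
J. Guckenheimer and R. F. Williams,
{\em Structural stability of Lorenz attractors},
Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 59--72.

\bibitem{lsww}
M. Li, Y. Shi, S. Wang and X. Wang,
{\em Measures of intermediate entropies for star vector fields},
Israel J. Math. 240 (2020); arXiv:1808.08700.

\bibitem{l}
A. M. L\'opez B.,
{\em Existence of periodic orbits for sectional Anosov flows},
arXiv:1407.3471.

\bibitem{memo}
R. Metzger and C. A. Morales,
{\em Sectional-hyperbolic systems},
Ergodic Theory Dynam. Systems 28 (2008), 1587--1597.

\bibitem{mpp}
C. A. Morales, M. J. Pacifico and E. R. Pujals,
{\em Singular hyperbolic systems},
Proc. Amer. Math. Soc. 127 (1999), 3393--3401.

\bibitem{n}
K. Nakai,
{\em Existence of periodic orbits for singular-hyperbolic Lyapunov stable sets},
arXiv:1501.04339.

\bibitem{pyy}
M. J. Pacifico, F. Yang and J. Yang,
{\em Entropy theory for sectional hyperbolic flows},
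Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1901.07436.

\bibitem{pm}
J. Palis and W. de Melo,
{\em Geometric theory of dynamical systems. An introduction},
Springer, 1982.

\bibitem{s}
W. M. Schmidt,
{\em On badly approximable numbers and certain games},
Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{sgw}
Y. Shi, S. Gan and L. Wen,
{\em On the singular-hyperbolicity of star flows},
J. Mod. Dyn. 8 (2014), 191--219.

\bibitem{w}
R. F. Williams,
{\em The structure of Lorenz attractors},
Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 73--99.

\bibitem{wu}
W. Wu,
{\em Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems},
arXiv:1504.01835.

\end{thebibliography}

\end{document}
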